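\documentclass[11pt]{article}

\usepackage{times}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\talpha}{\tilde{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}

\begin{document}

\title{An exact confidence sampler for tall data, and its optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The confidence sampler of Bardenet, Doucet and Holmes takes each
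Metropolis-Hastings (MH) decision from a subsample of a tall dataset, and errs
with probability at most $\delta$. If the MH chain is uniformly ergodic, its
limiting distribution is within $\cO(\delta)$ of the posterior. We remove both
the bias and the ergodicity assumption. First, from the same inputs, we build a
sampler that is reversible with respect to the posterior and accepts every move
with at least $1-\delta$ times the MH probability. It thus inherits uniform
ergodicity, geometric ergodicity and central limit theorems from MH. Second, we
bound its cost. If a one-point estimate of the log acceptance ratio has
half-range $R$, then $\cO(R+R^2/\delta)$ data points per iteration suffice on
average, against $\cO(R+R^2/\delta^2)$ in the best previous guarantee. An
adaptive version needs $\cO(V/\delta+R\log(e/\delta))$ points, where $V$ is the
unknown variance of the estimate, and fewer when the acceptance ratio is away
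from one. Finally, we prove matching lower bounds for large $n$. They hold
instance by instance, up to an iterated logarithm on extremely unfavourable
moves, which we show cannot be removed.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s:intro}

A dataset is tall when its number $n$ of observations is so large that reading
it once per iteration makes the Metropolis-Hastings (MH) algorithm unaffordable.
Subsampling methods try to accept or reject a proposal after reading only a few
observations. Such a method should have the right target, converge about as fast
as MH, and read as little data as possible. The confidence sampler of
\citet{BDH14,BDH15} meets the first two requirements up to an error of order
$\delta$, where $\delta$ is a user-specified tolerance, provided that MH is
uniformly ergodic. Its authors point out that this assumption seldom holds, and
ask for an extension to geometrically ergodic chains. Later methods have the
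right target, but they either give no prescribed guarantee on the speed of
convergence, or pay for it with a subsample size of order $\delta^{-2}$.

In this paper, we modify the confidence sampler so that it is exact and loses at
most a fraction $\delta$ of each MH acceptance probability, and we determine the
order of the number of observations that this requires. The tolerance then only
affects efficiency, and no ergodicity assumption is needed.

We set the notation in Section~\ref{s:setting} and review the available
guarantees in Section~\ref{s:review}. In Section~\ref{s:sampler}, we describe
the new sampler and state our main result, Theorem~\ref{t:main}, together with
its consequences for ergodicity. In Section~\ref{s:lower}, we show that its cost
is optimal. The longer proofs are in the appendices.

\section{Bayesian inference, MH, and proxies}
\label{s:setting}

\subsection{The Metropolis-Hastings algorithm}

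Let $p$ be a prior density on $\Theta\subset\mathbb{R}^{k_0}$, and let
$\ell_1,\dots,\ell_n$ be the log likelihoods of the observations, assumed finite
where $p>0$. The posterior is
$\pi(\theta)\propto p(\theta)\exp\sum_i\ell_i(\theta)$. The MH kernel $P$
proposes $\theta'\sim q(\cdot\vert\theta)$ and accepts it with probability
\[
\alpha(\theta,\theta')=1\wedge e^{\Delta}=e^{-\Delta^-},\qquad
\Delta=\log\frac{\pi(\theta')q(\theta\vert\theta')}{\pi(\theta)q(\theta'\vert\theta)},
\]
where $x^+=x\vee0$ and $x^-=(-x)\vee0$. Proposals such that
$p(\theta')q(\theta\vert\theta')=0$ are rejected without reading any data, and
we ignore them from now on. We write $\log^+x=(\log x)^+$, and $A\lesssim A'$
when $A\leq KA'$ for an absolute constant $K$.

\subsection{Proxies and one-point estimates}

As in \citep[Section 7.1]{BDH15}, we assume that we have proxies
$\wp_i(\theta,\theta')$ with a cheap sum, and a cheap bound $C_{\theta,\theta'}$
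such that
\[
\vert\ell_i(\theta')-\ell_i(\theta)-\wp_i(\theta,\theta')\vert\leq C_{\theta,\theta'},
\qquad 1\leq i\leq n.
\]
The choice $\wp_i=0$ is allowed. We take $\wp_i$ antisymmetric and $C$ symmetric
in $(\theta,\theta')$, as is the case for Taylor proxies. This is no
restriction, since one can use
$[\wp_i(\theta,\theta')-\wp_i(\theta',\theta)]/2$ and
$[C_{\theta,\theta'}+C_{\theta',\theta}]/2$ instead. For a fixed pair
$(\theta,\theta')$, let $R=nC_{\theta,\theta'}$ and
\[
\psi=\log\frac{p(\theta')q(\theta\vert\theta')}{p(\theta)q(\theta'\vert\theta)}
+\sum_{i=1}^n\wp_i(\theta,\theta'),\qquad
y_i=\psi+n\left[\ell_i(\theta')-\ell_i(\theta)-\wp_i(\theta,\theta')\right].
\]
If $Y=y_I$ with $I$ uniform on $\{1,\dots,n\}$, then
\begin{equation}
\E Y=\Delta,\qquad\vert Y-\psi\vert\leq R,
\label{e:oracle}
\end{equation}
and exchanging $\theta$ and $\theta'$ turns $(Y,\psi,R)$ into $(-Y,-\psi,R)$.
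The sampler knows $\psi$ and $R$, but neither $\Delta$ nor $V=\Var Y$. The
\emph{cost} of an iteration is the number of draws of $Y$ that it uses.

Our upper bounds only use \eqref{e:oracle} and this symmetry. They thus also
cover non-uniform bounds $c_iM(\theta,\theta')$ on the errors of the proxies:
one draws $I=i$ with probability $w_i\propto c_i$, replaces the factor $n$ in
$y_i$ by $1/w_i$, and sets $R=M(\theta,\theta')\sum_ic_i$.

\section{Existing subsampling approaches}
\label{s:review}

\subsection{Confidence samplers}

The confidence sampler draws $u\sim\cU_{(0,1)}$ and enlarges a subsample until
an empirical Bernstein bound settles whether $\Delta>\log u$, at level
$1-\delta$. Its guarantee is \citep[Proposition 7.1]{BDH15}. Assume that
\begin{equation}
P^m(\theta,\cdot)\geq(1-\rho)\nu(\cdot)\quad\text{for all }\theta,
\label{e:doeblin}
\end{equation}
for some integer $m$, some $\rho<1$ and some probability measure $\nu$. Then,
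after $k$ iterations, the sampler is within a multiple of
$[1-(1-\delta)^m(1-\rho)]^{\lfloor k/m\rfloor}$ of a distribution $\tilde\pi$,
and $\Vert\tilde\pi-\pi\Vert_{\text{TV}}=\cO(m\delta/(1-\rho))$.

Perturbation theory has since replaced \eqref{e:doeblin} by drift or contraction
conditions \citep{AFEB16,PiSm14,RuSc18}, but the bias remains. Without such
conditions, an inexact rule can have an arbitrarily poor target
\citep[Theorem 1]{ZCD20}.

\subsection{Exact approaches}

\citet{CVBDD19} factorize the acceptance probability and simulate it by Poisson
thinning, which gives an exact sampler of mean cost $\cO(R)$. \citet{PNS24}
increase its acceptance probability at the same cost, and tighten the bounds on
Taylor proxies. Neither method lets the user prescribe how much acceptance is
lost with respect to MH.

The closest work to ours is TunaMH \citep{ZCD20}. It is exact, and its spectral
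gap is at least $1-\delta$ times that of MH for a mean cost of
\begin{equation}
R+\frac{4R^2}{\delta\log[1/(1-\delta)]}\approx R+\frac{4R^2}{\delta^2}.
\label{e:tuna}
\end{equation}
The same paper proves a worst-case lower bound of order $(1-\delta)(R+R^2)$, and
leaves the dependence on $\delta$ open. \citet{YuWa24} embed TunaMH in a general
auxiliary variable framework and refine its analysis. To our knowledge, the
order in \eqref{e:tuna} has not been improved. The lower bounds of
\citet{JPS20} are of a different nature, as they concern the total cost of a
chain given its control variates.

Finally, Bernoulli factories can simulate Barker's acceptance probability, which
is only half that of MH at $\Delta=0$ \citep{GLR17,StGo25}. \citet{AVLR23} study
acceptance functions that lie between the two. Random walk constructions of
factories appear in \citep{NaPe05,Hub16}.

\section{An exact confidence sampler}
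\label{s:sampler}

\subsection{Challenging a proposal}

The MH acceptance probability $e^{-\Delta^-}$ is the probability that a Poisson
process of rate $\Delta^-$ has no point in $(0,1)$. Thinning, as used by
\citet{CVBDD19}, naturally gives a rate such as $\E Y^-$, which can be much
larger than $\Delta^-$. We let further observations overturn each objection
raised by the thinning step.

The pseudocode is in Figure~\ref{f:algo}. If $\vert\psi\vert\geq R$, the sign of
$\Delta$ is known, and we simulate the MH decision exactly. Otherwise,
$\vert Y\vert\leq B:=R+\vert\psi\vert<2R$, and the proposal faces a Poisson
number of independent \emph{challenges}. A challenge is a random walk with steps
distributed as $Y$, started uniformly in $(0,B)$. It is dismissed as soon as a
step lands in $[0,\infty)$, and upheld if a stopping rule fires before then. We
denote by $\talpha(\theta,\theta')$ the resulting acceptance probability, and by
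$\tP$ the resulting kernel.

\begin{figure}[!ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Decision}$(\psi,R,\delta)$
\begin{enumerate}\itemsep1pt
\item If $\psi\geq R$, accept.
\item If $\psi\leq-R$, reject with probability $1-e^{\psi+R}$. Failing that, for
each point of a Poisson process of rate $2R$ on $(0,1)$ in turn, draw $Y$ and
$U\sim\cU_{(0,2R)}$, and reject if $U<\psi+R-Y$. Accept if no point rejects.
\item If $\vert\psi\vert<R$, set $B=R+\vert\psi\vert$. For each point $s$ of a
Poisson process of rate $B$ on $(0,1)$, in increasing order, run
\textsc{Challenge}$(s)$, and reject if it is upheld. Accept if none is upheld.
\end{enumerate}
\textsc{Challenge}$(s)$: draw $Z_0\sim\cU_{(0,B)}$, and for $t=1,2,\dots$
\begin{enumerate}\itemsep1pt
\item[(a)] draw a new copy $Y_t$ of $Y$, and set $Z_t=Z_{t-1}+Y_t$;
\item[(b)] if $Z_t\geq0$, return \emph{dismissed};
\item[(c)] if the stopping rule fires at time $t$, return \emph{upheld}.
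\end{enumerate}
\end{minipage}}
\caption{The acceptance step of the exact confidence sampler. Two stopping rules
are given in Sections~\ref{ss:barrier} and \ref{ss:horizon}.}
\label{f:algo}
\end{figure}

The construction rests on a form of the identity of \citet{Kac54} and
\citet{Spi56} for the maximum of a random walk. Let $S_t=Y_1+\dots+Y_t$,
$\bar Y_t=S_t/t$ and
\[
\eps(t)=\tfrac12\left(\E\vert\bar Y_t\vert-\vert\Delta\vert\right).
\]

\begin{lem}
\label{l:cycle}
For all $t\geq1$,
\begin{equation}
B\,\Prob(Z_1<0,\dots,Z_t<0)=\E[(\bar Y_t)^-]=\Delta^-+\eps(t).
\label{e:cycle}
\end{equation}
The function $\eps$ is non-negative, non-increasing, and unchanged when $Y$ is
replaced by $-Y$. Moreover, $\eps(t)\leq\frac12\sqrt{V/t}$ and, if $\Delta\neq0$,
$\sum_{t\geq1}\eps(t)\leq V/(2\vert\Delta\vert)$.
\end{lem}

The proof is recalled in Appendix~A. We read \eqref{e:cycle} as follows. If
challenges are stopped at time $t$, the proposal is accepted with probability
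$\alpha e^{-\eps(t)}$. The extra factor is the same for the reverse move, so that
detailed balance holds. This is also what thinning with batches of size $t$
would give, but most challenges are dismissed long before time $t$. When
$\Delta=0$, the mean total number of steps is at most
$B+\sum_{j<t}\eps(j)\leq B+\sqrt{Vt}$. Taking $t$ of order $V/\delta^2$ thus only
costs $\cO(B+V/\delta)$.

\subsection{A barrier rule with explicit constants}
\label{ss:barrier}

The simplest rule fires when $Z_t<-b$, where $b=B^2/(2\delta)$.

\begin{prop}
\label{p:barrier}
Let $\delta\in(0,1)$. With the barrier rule, for all $(\theta,\theta')$,
\begin{equation}
\talpha(\theta,\theta')=\alpha(\theta,\theta')\,e^{-\xi(\theta,\theta')},
\qquad 0\leq\xi(\theta,\theta')=\xi(\theta',\theta)\leq\delta.
\label{e:exact}
\end{equation}
The mean cost is at most $2R+2R^2/\delta$, and at most $R+R^2/(2\delta)$ when
$\psi=0$.
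\end{prop}

The proof is in Appendix~B. This already gains a factor of order $1/\delta$ on
the quadratic term of \eqref{e:tuna}. However, $V$ can be much smaller than
$R^2$, and the original confidence sampler adapts both to $V$ and to the
difficulty of the decision. We now recover these two features.

\subsection{An adaptive rule}
\label{ss:horizon}

Alongside each challenge, we draw independent copies $Y'_1,Y'_2,\dots$ of $Y$,
one per step. Given a tolerance $\eta>0$, let
\[
\bar Y'_t=\frac1t\sum_{j=1}^tY'_j,\qquad
\hat v_t=\frac1t\sum_{j=1}^t(Y'_j)^2,\qquad
\hat d_t=\vert\bar Y'_t\vert\vee\eta,
\]
and define the horizon
\begin{equation}
T=\min\left\{t\geq1:\;t\geq256\left(\frac{\hat v_t}{\hat d_t^2}
+\frac{B}{\hat d_t}\right)\log\frac{e\hat d_t}{\eta}\right\}.
\label{e:horizon}
\end{equation}
This is a stopping time of empirical Bernstein type, as in \citep{MSA08,BDH14}.
It is at most $\lceil256(B^2/\eta^2+B/\eta)\rceil$. The adaptive rule of
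\textsc{Challenge}$(s)$ fires at $t=T$, with
\begin{equation}
\eta=\eta(s)=\frac{\delta}{s\log^2(e/s)}.
\label{e:eta}
\end{equation}
Note that $\int_0^1\eta(s)ds=\delta$ and $\eta(s)\geq\delta/2$. To state its
cost, define
\begin{equation}
\Phi=\left(R+\frac{V}{\vert\Delta\vert\vee\delta}\right)\times
\begin{cases}
1&\text{if }\Delta\geq-\delta,\\
\log(e\vert\Delta\vert/\delta)&\text{if }-1\leq\Delta<-\delta,\\
\vert\Delta\vert^{-1}\log(e/\delta)&\text{if }\Delta<-1.
\end{cases}
\label{e:Phi}
\end{equation}
Let also $\Phi'=0$ if $\Delta\geq-1$, and
\[
\Phi'=\left(R+\frac{V}{\vert\Delta\vert}\right)
\frac{\log\log(e\vert\Delta\vert)}{\vert\Delta\vert}\quad\text{if }\Delta<-1.
\]
We have $\Phi'\leq\Phi$ unless $\Delta<-e^{1/\delta}$.

\begin{theo}
\label{t:main}
Let $\delta\in(0,1)$. With the adaptive rule, \eqref{e:exact} holds for all
$(\theta,\theta')$, and the mean cost of deciding on the move from $\theta$ to
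$\theta'$ is
\[
\lesssim\Phi+\Phi'\lesssim\frac V\delta+R\log\frac e\delta.
\]
\end{theo}

The proof is in Appendix~C. We have not optimized the constant in
\eqref{e:horizon}, and exactness does not depend on it. By Lemma~\ref{l:cycle},
detailed balance holds for any finite horizon that is independent of the walk
and has the same law under $Y$ and $-Y$. A horizon given by a two-sided T-test,
in the spirit of \citet{KCW14}, would thus also give an exact sampler, although
without the bound $\xi\leq\delta$.

\subsection{Ergodicity}

We can now state the counterpart of \citep[Proposition 7.1]{BDH15}. Let
$\Vert P\Vert_0$ be the norm of $P$ on the centered functions of $L^2(\pi)$, let
$\text{Gap}(P)$ be the infimum of $\langle h,(I-P)h\rangle$ over such functions
of norm one, and let $\sigma^2(h,P)$ be the asymptotic variance of the ergodic
averages of $h$.

\begin{cor}
\label{c:ergodic}
With either rule, and with no assumption on $P$, the kernel $\tP$ is reversible
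with respect to $\pi$, and $\tP\geq(1-\delta)P$. Furthermore:
\begin{enumerate}
\item If \eqref{e:doeblin} holds, then for all $\theta$ and $k$,
\[
\Vert\tP^k(\theta,\cdot)-\pi\Vert_{\mathrm{TV}}\leq
[1-(1-\delta)^m(1-\rho)]^{\lfloor k/m\rfloor}.
\]
\item $1-\Vert\tP\Vert_0\geq(1-\delta)(1-\Vert P\Vert_0)$ and
$\mathrm{Gap}(\tP)\geq(1-\delta)\mathrm{Gap}(P)$. If $P$ is geometrically
ergodic from $\pi$-almost every point, then so is $\tP$.
\item For all $h\in L^2(\pi)$,
\[
\sigma^2(h,P)\leq\sigma^2(h,\tP)\leq\frac{\sigma^2(h,P)+\delta\Var_\pi h}{1-\delta}.
\]
\end{enumerate}
\end{cor}

\noindent\emph{Proof.} Since $\xi$ is symmetric, detailed balance passes from
$\alpha$ to $\talpha$. Since $(1-\delta)\alpha\leq\talpha\leq\alpha$, we can write
$\tP=(1-\delta)P+\delta Q$, where $Q$ is a $\pi$-reversible Markov kernel. Hence
$\tP^m\geq(1-\delta)^m(1-\rho)\nu$, and item~1 is Doeblin's bound. The
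inequalities in item~2 follow from $\Vert Q\Vert_0\leq1$. The kernel $\tP$
inherits irreducibility and aperiodicity from $P$. For a reversible kernel with
these two properties, almost everywhere geometric ergodicity is equivalent to
$\Vert\cdot\Vert_0<1$ \citep{RoRo97,RoTw01}, which gives item~2. Finally,
$\delta I+(1-\delta)P\leq\tP\leq P$ off the diagonal, and this ordering of
reversible kernels reverses the ordering of asymptotic variances \citep{Tie98}.
The right-hand side of item~3 is $\sigma^2(h,\delta I+(1-\delta)P)$.
\hfill$\square$

\medskip
In particular, if $P$ is ergodic and $\sigma^2(h,P)<\infty$, the central limit
theorem of \citet{KiVa86} applies to the stationary chain with kernel $\tP$.

\subsection{The subsampling gain}

Our bounds turn the heuristic of \citep[Section 7.2.3]{BDH15} into a statement on
the mean cost at equilibrium. Take Taylor proxies of order $k$ at $\theta_\star$
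on a convex $\Theta$, and assume that the directional derivatives of order $k+1$
of all $\ell_i$ are bounded by a constant $D$. We can then use
\[
R=\frac{nD}{(k+1)!}\left(\Vert\theta-\theta_\star\Vert^{k+1}
+\Vert\theta'-\theta_\star\Vert^{k+1}\right).
\]
If both distances have moments of order $2k+2$ that are $\cO(n^{-k-1})$ under
$\pi(\theta)q(\theta'\vert\theta)$, then $\E R^2=\cO(n^{1-k})$. By
Proposition~\ref{p:barrier}, the mean cost is
$\cO(n^{(1-k)/2}+n^{1-k}/\delta)$. For $k=1,2$, these are the rates in $n$ of
\citet{CVBDD19}, now obtained together with Corollary~\ref{c:ergodic}.

With the adaptive rule, only the moves with $\Delta$ close to zero cost as much
as $V/\delta$. Assume that $R\leq R_0$, $V\leq V_0$ and
$\Prob(\vert\Delta\vert\leq x)\leq Ax$ for all $x>0$ at equilibrium. Then
$\E[1/(\vert\Delta\vert\vee\delta)]\leq1+A\log(1/\delta)$, and
Theorem~\ref{t:main} bounds the mean cost by a multiple of
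$R_0\log(e/\delta)+(1+A)V_0\log^2(e/\delta)$.

\section{Lower bounds}
\label{s:lower}

Fix $n$, $\psi$, $R$ and $\delta$, and let $\cJ=[\psi-R,\psi+R]$. A
\emph{decision rule} is a randomized algorithm that adaptively reads entries of a
vector $y\in\cJ^n$, and then accepts or rejects. Let $a(y)$ be its acceptance
probability, $N$ the number of distinct entries it reads, and $\bar y$ the
average of $y$. We call the rule \emph{accurate} if
$\vert a(y)-1\wedge e^{\bar y}\vert\leq\delta$ for all $y$, and
\emph{conservative} if, in addition, $a(y)\leq e^{\bar y}$ for all $y$.

The original confidence sampler is accurate, and our samplers are conservative.
So is any rule of this form that is exact and keeps a fraction $1-\delta$ of the
spectral gap of MH on all problems, which is the class considered by
\citet{ZCD20}. Indeed, take two states and the proposal that swaps them, and let
$a'$ and $\alpha'$ refer to the reverse move. Exactness forces $a=e^{\Delta}a'$,
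so that $a\leq\alpha$, and the ratio of the gaps is
$(a+a')/(\alpha+\alpha')=a/\alpha$.

An \emph{instance} is a distribution $F$ on $\cJ$, and $\E_F$ denotes the
expectation when the entries of $y$ are i.i.d.\ from $F$. We evaluate $\Phi$ and
$\Phi'$ at the mean $\Delta$ and the variance $V$ of $F$.

\begin{theo}
\label{t:lower}
Let $\delta\leq1/200$, $R\geq800\delta$, $\vert\psi\vert\leq R/2$ and
$n\geq R^2/\delta^2$.
\begin{enumerate}
\item Every conservative rule satisfies $\E_FN\gtrsim\Phi$ for every instance
$F$. Every accurate rule satisfies the same bound for every instance with
$\Delta\leq1$.
\item Let $\psi=0$, and let $M\geq16$ be an integer such that $M^M\leq R$. For
every accurate rule, there is an instance with $\Delta\leq-M$ and
$\E_FN\geq\Phi'/16$.
\end{enumerate}
\end{theo}

The proof is in Appendix~D. Since $\Phi+\Phi'$ is a bounded continuous function
of $(\Delta,V)$, the bound of Theorem~\ref{t:main}, averaged over $y$, converges
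to its value at $F$ as $n\to\infty$. Theorem~\ref{t:lower} thus has three
consequences for large $n$. First, the adaptive sampler is optimal up to an
absolute constant on each instance with $\Delta\geq-e^{1/\delta}$, even against
a rule tuned to that instance. Second, the term $\Phi'$ cannot be removed in the
remaining range, since $\Phi'/\Phi\to\infty$ as $\Delta\to-\infty$. Third, when
$\Delta\leq1$, allowing a bias as the original confidence sampler does saves at
most a constant factor over $\Phi$.

We also obtain the dependence on $\delta$ that was left open by \citet{ZCD20}.

\begin{cor}
\label{c:minimax}
Let $\psi=0$, $\delta\leq1/200$, $R>0$ and $n\geq R^2/\delta^2$. Among the rules
such that $a(y)=e^{\bar y}a(-y)$ and $a(y)\geq(1-\delta)(1\wedge e^{\bar y})$ for
all $y$, the smallest worst-case mean cost is $R+R^2/\delta$, up to absolute
constants.
\end{cor}

\noindent\emph{Proof.} The upper bound is Proposition~\ref{p:barrier}. If
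$R\geq800\delta$, apply Theorem~\ref{t:lower} with $F$ uniform on $\{-R,R\}$.
Otherwise $R\leq4$ and $R^2/\delta\leq800R$. The probability that the rule reads
at least one entry does not depend on $y$, and it is at least
$a(R,\dots,R)-a(-R,\dots,-R)\geq(1-\delta)(1-e^{-R})\geq R/5$. \hfill$\square$

\section{Discussion}

The bias of the confidence sampler, and the uniform ergodicity needed to control
it, come from using a confidence bound to take the MH decision. When the bound is
only used to decide how long to pursue a challenge, the sampler is exact. It
then inherits the convergence properties of MH at a cost of optimal order.

Some limitations remain. Our lower bounds concern one decision at a time, for
given proxies and $n\geq R^2/\delta^2$. They do not cover smaller datasets, or
samplers that carry information from one iteration to the next. Good proxies
and range bounds are still needed, and the term $R$ in Theorem~\ref{t:lower}
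shows that a loose range bound has a price even when $V=0$. Finally, this work is
theoretical. The constant in \eqref{e:horizon} is pessimistic, and we leave its
tuning and an empirical comparison to future work.

\appendix

\section*{Appendix A: proof of Lemma~\ref{l:cycle}}

Let $m_t=\max_{1\leq k\leq t}S_k$. Since $m_t\geq-B$, the left-hand side of
\eqref{e:cycle} is $B\,\Prob(Z_0<-m_t)=\E m_t^-$. Fix the first $t$ steps and
extend them periodically, so that $S_{k+t}=S_k+S_t$, with $S_0=0$. The value of
$m_t$ for the $j$th cyclic shift of the steps is
$m^{(j)}=\max_{j<k\leq j+t}S_k-S_j$. We claim that
\[
\sum_{j=0}^{t-1}(m^{(j)})^-=S_t^-.
\]
If $S_t\geq0$, then $m^{(j)}\geq S_t\geq0$, and both sides vanish. If $S_t<0$, let
$H_j=\max_{k\geq j}S_k$. Then $m^{(j)}=H_{j+1}-S_j$ and $H_j=S_j\vee H_{j+1}$, so
that $(m^{(j)})^-=H_j-H_{j+1}$. The sum is thus $H_0-H_t=-S_t$.

All shifts have the same law, so $\E m_t^-=\E S_t^-/t$. This is \eqref{e:cycle},
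since $x^-=(\vert x\vert-x)/2$. Monotonicity of $\eps$ follows from
\eqref{e:cycle}. Invariance under a change of sign is clear, and
$0\leq2\eps(t)\leq\E\vert\bar Y_t-\Delta\vert\leq\sqrt{V/t}$.

For the last bound, we can assume $\Delta<0$. Let $M_t=m_t^+$ and $M_0=0$. Since
$\E m_t=\Delta+\E M_{t-1}$, we have $\E M_t-\E M_{t-1}=\Delta+\E m_t^-=\eps(t)$.
Hence $\sum_t\eps(t)=\E\sup_{t\geq0}S_t$. By the inequality of \citet{Kin62}, for
a random walk with mean step $\Delta<0$ and step variance $V$, this expectation
is at most $V/(2\vert\Delta\vert)$.

\section*{Appendix B: proof of Proposition~\ref{p:barrier}}

\paragraph{The case $\vert\psi\vert\geq R$.} This case is common to both rules,
and it is preserved by exchanging $\theta$ and $\theta'$. If $\psi\geq R$, then
$\Delta\geq0$ and $\talpha=\alpha=1$ at no cost. If $\psi\leq-R$, then
$\Delta\leq0$, and the rejecting points form a Poisson process of rate
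$\psi+R-\Delta$. Hence $\talpha=e^{\psi+R}e^{-(\psi+R-\Delta)}=\alpha$. The mean
cost is
\begin{equation}
2Re^{\psi+R}\int_0^1e^{-s(\psi+R-\Delta)}ds\leq2R\int_0^1e^{s\Delta}ds
\leq\frac{2R}{1\vee\Delta^-}.
\label{e:easy}
\end{equation}

\paragraph{The case $\vert\psi\vert<R$.} The computation resembles that of the
loss rate of a finite dam, see \citep[Chapter XIV]{Asm03}. Write $\Prob_u$ and
$\E_u$ for the walk started at $u$, and let $\sigma$ be the first $t\geq1$ such
that $Z_t\notin[-b,0)$. For events contained in $\{Z_1<0\}$, we have
$B\,\Prob(\cdot)=\int_0^\infty\Prob_u(\cdot)du$.

We use the following time reversal. If the starting point is distributed
according to Lebesgue measure on $\mathbb{R}$, then $(Z_t,Z_{t-1},\dots,Z_0)$ is
a walk with steps distributed as $-Y$, again started from Lebesgue measure.

For $A\subset[-b,0)$, let
$\mu(A)=\int_0^\infty\sum_{t\geq1}\Prob_u(t<\sigma,Z_t\in A)du$. By time
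reversal, $\mu$ has a density at $z$, equal to the probability that the walk
with steps $-Y$ started at $z$ leaves $[-b,0)$ through the top. Thus $\mu$ is
dominated by Lebesgue measure, and
\[
B\,\E\sigma=B+\mu([-b,0))\leq B+b.
\]
There are $B$ challenges on average, so this bounds the mean cost.

Next, let $\varrho=\int_0^\infty\Prob_u(2\leq\sigma<\infty,Z_\sigma\geq0)du$. The
paths that it counts start in $[0,\infty)$, stay in $[-b,0)$ and end in
$[0,\infty)$. This set of paths is invariant under time reversal, so $\varrho$ is
the same for $Y$ and $-Y$. Upheld challenges occur at rate
\[
B\,\Prob(Z_1<0)-\varrho=\Delta^-+\xi,\qquad\text{where }\xi=\eps(1)-\varrho.
\]
Hence $\talpha=\alpha e^{-\xi}$, with $\xi$ symmetric.

To bound $\xi$, we can thus assume $\Delta\geq0$. Then $\xi$ is the rate of
upheld challenges, and is non-negative. By Wald's identity,
$\E_u[Z_1;Z_1<0]\leq\E_u[Z_\sigma;Z_1<0]$. Integrating over $u>0$ gives
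\[
-\tfrac12\E(Y^-)^2\leq-b\,\xi+\int\E(z+Y)^+\mu(dz)\leq-b\,\xi+\tfrac12\E(Y^+)^2.
\]
Therefore $\xi\leq\E Y^2/(2b)\leq\delta$.

\section*{Appendix C: proof of Theorem~\ref{t:main}}

If $\vert\psi\vert\geq R$, we have $\xi=0$, and the cost is at most $2\Phi$ by
\eqref{e:easy}. Assume now that $\vert\psi\vert<R$, so that $R\leq B<2R$. Let
$v=\E Y^2$ and
\[
\tau(x)=\frac{v}{x^2}+\frac Bx,\qquad x>0.
\]
If $v=0$, all challenges are dismissed at their first step and the result is
clear, so we assume $v>0$.

\paragraph{Step 1: three deviation bounds.} For $x>0$, let
$\lambda=\min\{x/(2v),1/B\}$. Then $1/\lambda\leq2x\tau(x)$ and
$\lambda x-\lambda^2v\geq\lambda x/2\geq1/(4\tau(x))$. Since $e^z\leq1+z+z^2$ on
$[-1,1]$, we also have $\E e^{\pm\lambda(Y-\Delta)}\leq e^{\lambda^2v}$. The
maximal inequality for non-negative supermartingales gives, for all real $t_0>0$,
\begin{equation}
\Prob\left(\exists t\geq t_0:\vert\bar Y'_t-\Delta\vert\geq x\right)
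\leq2e^{-t_0/(4\tau(x))}.
\label{e:dev1}
\end{equation}
If $\Delta\geq x$, then
$\eps(t)=\E S_t^-/t\leq\E e^{-\lambda S_t}/(e\lambda t)$. By symmetry, it follows
that
\begin{equation}
\eps(t)\leq\frac{x\tau(x)}{t}\,e^{-t/(4\tau(x))}\qquad
\text{whenever }\vert\Delta\vert\geq x.
\label{e:dev2}
\end{equation}
Finally, $e^{-z/2}\leq1-3z/8$ on $[0,1]$, so that
$\exp[t(3v-4\hat v_t)/(8B^2)]$ is a supermartingale, and
\begin{equation}
\Prob\left(\exists t\geq t_0:\hat v_t\leq v/2\right)\leq e^{-t_0v/(8B^2)}.
\label{e:dev3}
\end{equation}

\paragraph{Step 2: the horizon is long enough.} We show that, for all $\eta>0$,
\begin{equation}
\E\,\eps(T)\leq\eta.
\label{e:long}
\end{equation}
For an integer $m\geq0$, let $g=2^m\eta$, $k_m=64(1+m\log2)$ and
$A_m=\{g\leq\hat d_T<2g\}$. These events form a partition, and by
\eqref{e:horizon},
\begin{equation}
T\geq k_m\left(\frac{\hat v_T}{g^2}+\frac{2B}{g}\right)\quad\text{on }A_m.
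\label{e:onAm}
\end{equation}
Split $A_m$ into $A'_m=A_m\cap\{T\geq k_m\tau(g)/2\}$ and
$A''_m=A_m\setminus A'_m$.

On $A''_m$, \eqref{e:onAm} implies $\hat v_T<v/2$, $w:=v/(Bg)>3$ and
$T\geq2k_mB/g$. The last inequality and Lemma~\ref{l:cycle} give
$\eps(T)\leq g\sqrt w$, while \eqref{e:dev3} gives
$\Prob(A''_m)\leq e^{-k_mw/4}$. Since $k_m\geq64$ and $\sqrt w\leq e^w$,
\[
\E[\eps(T);A''_m]\leq g\,e^{-k_m/32}.
\]

On $A'_m$, Lemma~\ref{l:cycle} gives $\eps(T)\leq g/\sqrt{2k_m}\leq g/8$. The
contribution of $A'_0$ is thus at most $\eta/8$. For $m\geq1$, let $x=g/2$. Then
$\tau(x)\leq4\tau(g)$, so that $T\geq k_m\tau(x)/8$ on $A'_m$. If
$\vert\Delta\vert\geq x$, \eqref{e:dev2} gives $\eps(T)\leq ge^{-k_m/32}$ on
$A'_m$. If $\vert\Delta\vert<x$, then $\vert\bar Y'_T-\Delta\vert\geq x$ on
$A'_m$, because $\vert\bar Y'_T\vert=\hat d_T\geq g$. In that case,
\eqref{e:dev1} gives $\Prob(A'_m)\leq2e^{-k_m/32}$. In both cases,
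\[
\E[\eps(T);A'_m]\leq g\,e^{-k_m/32}.
\]
Since $ge^{-k_m/32}=e^{-2}2^{-m}\eta$, summing over $m$ yields
$\E\,\eps(T)\leq(1/8+4e^{-2})\eta\leq\eta$.

\paragraph{Step 3: the horizon is not too long.} Let
$d=\vert\Delta\vert\vee\eta$ and $L=\log(ed/\eta)$. We show that
\begin{equation}
\E(T-1)\lesssim L\,\tau(d).
\label{e:short}
\end{equation}
Let $t_0=4096L\tau(d)$ and $c=d^2/(2048L)$, so that $ct_0=2(v+Bd)$. Assume that
$T>t\geq t_0$. If $\hat d_t<d/2$, then $d=\vert\Delta\vert$ and
$\vert\bar Y'_t-\Delta\vert\geq d/2$. Otherwise, since
$x\mapsto x^{-j}\log(ex/\eta)$ is non-increasing on $[\eta,\infty)$ for $j=1,2$,
the failure of the condition in \eqref{e:horizon} at time $t$ implies
\[
t<1024L\left(\frac{\hat v_t}{d^2}+\frac Bd\right)\leq\frac{\hat v_t}{2c}+\frac t4,
\]
and thus $\hat v_t>ct$. Now $v\leq ct/2$ and $\Var\hat v_t\leq B^2v/t$, so that
Chebyshev's inequality gives $\Prob(\hat v_t>ct)\leq2B^2/(ct^2)$. Using
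\eqref{e:dev1} and $\sum_{t\geq t_0}t^{-2}\leq2/t_0$, we obtain
\[
\E(T-1)=\sum_{t\geq1}\Prob(T>t)
\leq t_0+\sum_{t\geq1}2e^{-t/(16\tau(d))}+\frac{4B^2}{ct_0}
\leq t_0+32\tau(d)+\frac{2B}{d},
\]
which proves \eqref{e:short}.

\paragraph{Step 4: exactness.} Write $T_s$ for the horizon with tolerance
$\eta(s)$. It is independent of the walk. By \eqref{e:cycle}, upheld challenges
form a Poisson process with intensity $\Delta^-+\E\,\eps(T_s)$ at $s$. Hence
$\talpha=\alpha e^{-\xi}$, where
\[
\xi=\int_0^1\E\,\eps(T_s)\,ds.
\]
Neither $\eps$ nor the law of $T_s$ changes when $Y$ is replaced by $-Y$, so that
$\xi$ is symmetric. By \eqref{e:long}, $0\leq\xi\leq\int_0^1\eta(s)ds=\delta$.

\paragraph{Step 5: the cost.} Let $\sigma$ be the number of steps of a challenge
with tolerance $\eta$. This challenge uses at most $2\sigma$ draws. We have
$\sigma>t$ if and only if $T>t$ and $Z_1,\dots,Z_t<0$. By \eqref{e:cycle},
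\[
W(\eta):=B\,\E\sigma=B+\Delta^-\,\E(T-1)+\E\sum_{t<T}\eps(t).
\]
If $\vert\Delta\vert\geq\eta$, the last term is at most $V/(2d)$ by
Lemma~\ref{l:cycle}. If $\vert\Delta\vert<\eta$, then $L=1$, and this term is at
most $\sqrt{V\,\E(T-1)}\lesssim d\tau(d)$. Moreover,
$d\tau(d)=(V+\Delta^2)/d+B\leq V/d+2B$. Together with \eqref{e:short}, this
gives, for $\eta\geq\delta/2$,
\[
W(\eta)\lesssim\left(R+\frac{V}{\vert\Delta\vert\vee\delta}\right)
\left(1+\log^+\frac{\Delta^-}{\eta}\right).
\]
A challenge at $s$ is only run if no earlier one is upheld, which has probability
at most $e^{-s\Delta^-}$. By the Mecke formula for Poisson processes, the mean
cost is thus at most
\[
2\int_0^1e^{-s\Delta^-}W(\eta(s))\,ds.
\]
If $\Delta^-\leq1$, this is $\lesssim\Phi$, since $\eta(s)\geq\delta/2$. If
$x=\Delta^->1$, let $z=xs$. Then
$\log(e/s)\leq\log(ex)[1+\log^+(1/z)]$, and by \eqref{e:eta},
\[
\log^+\frac{x}{\eta(s)}\leq\log\frac1\delta+2\log\log(ex)
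+\log^+z+2\log\left(1+\log^+\frac1z\right).
\]
The last two terms are integrable against $e^{-z}dz$, and $ds=dz/x$. The mean
cost is therefore $\lesssim\Phi+\Phi'$. The last inequality of the theorem
follows from $\log(ez)\leq z$ for $z\geq1$.

\section*{Appendix D: proof of Theorem~\ref{t:lower}}

Let $\kl(r,r')$ be the Kullback-Leibler divergence between two Bernoulli
distributions. Under $\Prob_F$, the entries of $y$, listed in the order in which
they are first read, are i.i.d.\ from $F$. Wald's identity and the data
processing inequality give the standard bound
\begin{equation}
\E_FN\cdot\KL(F\Vert G)\geq\kl\left(\Prob_F(A),\Prob_G(A)\right)
\label{e:change}
\end{equation}
for any event $A$ determined by the run of the rule, see
\citep[Lemma 1]{KCG16}. Any distribution $G$ on $\cJ$ has variance at most $R^2$,
the map $x\mapsto1\wedge e^x$ is 1-Lipschitz, and $R/\sqrt n\leq\delta$. If $G$
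has mean $m$, an accurate rule thus satisfies
\begin{equation}
\left\vert\Prob_G(\text{accept})-1\wedge e^m\right\vert\leq2\delta.
\label{e:average}
\end{equation}
By Hoeffding's lemma, a conservative rule also satisfies
\begin{equation}
\Prob_G(\text{accept})\leq\E_Ge^{\bar y}\leq e^{m+\delta^2/2}.
\label{e:conservative}
\end{equation}

\paragraph{Moving the mean.} Let $\vert m\vert\leq R/4$ and $h=m-\Delta\neq0$. We
claim that there is a distribution $G$ on $\cJ$ with mean $m$ such that
\begin{equation}
\KL(F\Vert G)\leq20\left(\frac V{h^2}+\frac R{\vert h\vert}\right)^{-1}.
\label{e:move}
\end{equation}
If $V\geq4R\vert h\vert$, take $G(dy)=[1+h(y-\Delta)/V]F(dy)$. This density is in
$[1/2,3/2]$, and $-\log(1+z)\leq-z+z^2$ for $\vert z\vert\leq1/2$, so that
$\KL(F\Vert G)\leq h^2/V$. If $V<4R\vert h\vert$, let $z$ be the endpoint of $\cJ$
that has the sign of $h$, and note that $\vert z-m\vert\geq R/4$. Let $G$ be the
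mixture of $F$ and of the point mass at $z$, the latter having weight
$\vert h\vert/(\vert h\vert+\vert z-m\vert)$. Then
$\KL(F\Vert G)\leq\log(1+\vert h\vert/\vert z-m\vert)\leq4\vert h\vert/R$. In both
cases, $G$ has mean $m$ and \eqref{e:move} holds.

\paragraph{Item 1 for $\Delta\leq-16\delta$.} Take $m=0$, and let
$z=\vert\Delta\vert\wedge1\geq16\delta$. By \eqref{e:average}, the rejection
probabilities $r$ under $F$ and $r'$ under $G$ satisfy
$r\geq1-e^{-z}-2\delta\geq z/2$ and $r'\leq2\delta$. Hence
\[
\kl(r,r')\geq r\log\frac{r}{er'}\geq\frac z2\log\frac{z}{4e\delta}
\geq\frac{z}{20}\log\frac{ez}{\delta}.
\]
By \eqref{e:change} and \eqref{e:move}, $\E_FN\geq\Phi/400$.

\paragraph{Item 1 for $\Delta>-16\delta$.} Let $d=\vert\Delta\vert\vee\delta$, so
that $\Phi\lesssim R+V/d$. Take $m=-x$, where
\[
x=\min\{200d,\,R/4,\,1\vee d\}.
\]
Then $x\geq200\delta$. Since $d\leq3R/2$, we also have $d\leq6x$, and thus
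$0<\vert h\vert\leq7x$. By \eqref{e:average},
$r=\Prob_F(\text{reject})\leq18\delta\leq1/2$. Write
$\Prob_G(\text{accept})=e^{-x'}$. If $\Delta\leq1$, then $x\leq1$, and
\eqref{e:average} gives $x'\geq x-2e\delta$. If the rule is conservative,
\eqref{e:conservative} gives $x'\geq x-\delta^2/2$. In both cases,
$x'\geq x-6\delta$.

We now use $(1-r)\log(1-r)\geq-r$, $1-e^{-x'}\leq x'$ and
$r\log(x'/r)\leq r\log4+x'/4-r$, to obtain
\[
\kl(1-r,e^{-x'})\geq\left(\tfrac34-r\right)x'-r\log4
\geq\frac x4-27\delta\geq\frac x9.
\]
By \eqref{e:change} and \eqref{e:move}, $\E_FN\gtrsim V/x+R$. This concludes,
since $x\leq200d$.

\paragraph{Item 2.} The argument is in the spirit of the iterated logarithm lower
bound of \citet{Far64}. For $1\leq j\leq M$, let $F_j$ be the distribution on
$\{-R,R\}$ with mean $-M^j$, and let $F_0$ be uniform on $\{-R,R\}$. Write
$\Prob_j$ and $\E_j$ for $\Prob_{F_j}$ and $\E_{F_j}$. With $t_j=R^2/M^{2j}$, we
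have $\KL(F_j\Vert F_0)\leq\chi^2(F_j\Vert F_0)=1/t_j$.

Assume that $\E_jN<\frac14t_j\log M$ for all $j\geq1$, and consider the disjoint
events
\[
A_j=\{\text{the rule rejects and }t_j/M<N\leq t_jM\}.
\]
By \eqref{e:average}, $\Prob_j(\text{reject})\geq1-e^{-M}-2\delta$. By Markov's
inequality, $\Prob_j(N>t_jM)\leq(\log M)/(4M)$. The event
$\{\text{reject},\,N\leq t_j/M\}$ only depends on the first
$\lfloor t_j/M\rfloor$ entries read and on the internal randomness of the rule.
By Pinsker's inequality and \eqref{e:average} for $F_0$, its probability under
$\Prob_j$ is at most $2\delta+(2M)^{-1/2}$. Since $M\geq16$, it follows that
$\Prob_j(A_j)\geq1/2$ for all $j\geq1$.

On the other hand, some $j$ has $\Prob_0(A_j)\leq1/M$. For this $j$,
\eqref{e:change} gives
\[
\E_jN\geq t_j\left(\tfrac12\log M-\log2\right)\geq\tfrac14t_j\log M,
\]
a contradiction. Hence $\E_jN\geq\frac14t_j\log M$ for some $j\geq1$. For this
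instance, $\Phi'\leq2t_j\log(1+M\log M)\leq4t_j\log M$, which proves item~2.

\end{document}
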